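# The mode-coupling dynamical transition beyond perturbation theory: mean-field behaviour above eight dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-perturbatively the maximal solution of the stochastic equation that describes the dynamical transition of glasses. Above eight dimensions and at weak coupling $g$, we prove that it has the exponents $\nu=1/4$, $\gamma=1$ and a double-pole correlation at all momenta. This holds in volumes up to $\exp(b/g^2)$ for every $b$ below a constant $b_c$, given by a variational formula. The constant is sharp: beyond it rare regions cut off the critical behaviour. In eight dimensions or fewer, a lower bound in terms of the divergent square diagram excludes the same mean-field law.

---

In mean-field theory the glassy states disappear at the mode-coupling temperature through a spinodal. The plateau of the correlation function has a square-root singularity there, and the dynamical heterogeneities have a diverging size. Franz, Parisi, Ricci-Tersenghi and Rizzo [1,2] showed that the leading loop corrections are generated by a cubic theory in a random field. They obtained a double pole and the upper critical dimension 8, a value also found in [3]. Their series is not resummable. They therefore proposed to define the theory through the maximal solution of the stochastic equation, and left its critical behaviour open.

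Later work has given mixed indications.

- Microscopic expansions confirm the value 8 and provide a Ginzburg criterion [4,5].
- Stochastic $\beta$-relaxation turns the transition into a crossover below eight dimensions. The case $d>8$ is stated as open in [6].
- Nandi, Biroli and Tarjus [7] argued, for Ising spins, that rare droplets destroy the mean-field singularity in every dimension, with no sharp change of the crossover at $d=8$.
- Simulations of hard spheres nevertheless recover the square root around $d=8$ [8].

To our knowledge the exponents and the double pole have not been established outside the loop expansion in any finite dimension.

In this letter we establish them for $d>8$, find the exact scale at which rare regions take over, and prove a converse for $d\le8$. The results are theorems about the stochastic equation on a lattice. The reduction of a liquid to this equation is taken from [1,2].

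We first fix the notation. Consider a periodic lattice of side $L$, with $N=L^d$ sites. A shift and a rescaling of the field move the cubic coupling $g$ of [1] into the noise, and the equation becomes

$$-\Delta\phi+\phi^2=\sigma+\omega. \tag{1}$$

Here $\Delta$ is the nearest-neighbour Laplacian, the $\omega(x)$ are independent centred Gaussians of variance $g^2$, and $\sigma$ grows as the temperature is lowered.

We write $\langle f\rangle$ for the space average, $\|f\|=\langle|f|^2\rangle^{1/2}$, and $\|f\|_r=(\sum_x|f|^r)^{1/r}$. We set $\tilde f(k)=N^{-1/2}\sum_xe^{-ikx}f(x)$ and $\hat k^2=\sum_j4\sin^2(k_j/2)$. The symbols $\mathbb E_S$ and $\mathrm{Var}_S$ denote averages over $\omega$ conditioned on an event $S$.

Let $\phi$ be the maximal solution, $m(\sigma)=\langle\phi\rangle$, and $H=-\Delta+2\phi$. The two propagators of [1] are

$$\widetilde G_0(k)=\mathrm{Var}_S\,\tilde\phi(k),\qquad \widetilde G_1(k)=\mathbb E_S\langle e^{-ikx}H^{-1}e^{ikx}\rangle .$$

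Some conditioning is needed, because (1) need not have a solution.

We shall see that each sample has a threshold $\sigma_c$, and that solutions exist exactly for $\sigma\ge\sigma_c$. At threshold $H$ has a positive zero mode $\psi$, which we normalize by $\langle\psi\rangle=1$. With $\varepsilon=\|\psi-1\|$ one has, as $t\downarrow0$,

$$m(\sigma_c+t)-m(\sigma_c)\sim a\sqrt t,\qquad a=\langle\psi^3\rangle^{-1/2}\le\frac1{1+\varepsilon^2}. \tag{2}$$

A square root is thus automatic in a finite sample. The question is whether its amplitude and its range survive at large $N$. In mean-field theory $a=1$.

The answer involves the constant

$$b_c=\frac{R_c^2}2,\qquad R_c=\inf_\eta\frac{\mathcal E(\eta)}{\|\eta\|_2},\qquad \mathcal E(\eta)=\sum_x\frac{(\Delta\eta)^2}{4\eta}, \tag{3}$$

where $\eta$ ranges over the positive summable functions on $\mathbb Z^d$. We show below that $0<b_c<\infty$ for $d\ge8$.

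**Theorem 1.** *Let $d>8$ and $0<b<b_c$. There are positive constants $A,c,C,g_0,L_0$, depending only on $d$ and $b$, such that the following holds whenever $g\le g_0$, $L\ge L_0$ and $g^2\ln N\le b$.*

*(a) The event $\mathcal G=\{\max_x|\ln\psi(x)|\le A\}$ has probability at least $1-e^{-c/g^2}$, and $\mathbb E_{\mathcal G}\,\varepsilon^2\le Cg^2$.*

*(b) On $\mathcal G$, for every $t>0$,*

$$m(\sigma_c+t)-m(\sigma_c)=[1+O(\varepsilon^2)]\sqrt t,\qquad m'(\sigma_c+t)=\frac{1+O(\varepsilon^2)}{2\sqrt t}.$$

*(c) With $\sigma_0=\mathbb E_{\mathcal G}\sigma_c$, one has $\mathbb E_{\mathcal G}(\sigma_c-\sigma_0+\langle\omega\rangle)^2\le Cg^4/N$.*

*(d) The event $S=\mathcal G\cap\{|\sigma_c-\sigma_0|\le L^{-4}/2\}$ has probability at least $1-Ce^{-c/g^2}$. For $\sigma=\sigma_0+\tau$ with $L^{-4}\le\tau\le1$, and for every $k$,*

$$\widetilde G_1(k)=\frac{1+O(g)}{\hat k^2+2\sqrt\tau},\qquad \widetilde G_0(k)=g^2\,\frac{1+O(g)}{(\hat k^2+2\sqrt\tau)^2}. \tag{4}$$

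*All the errors are uniform in $L,t,\tau$ and $k$.*

The correlation length is therefore $\xi\simeq(4\tau)^{-1/4}$, and $\chi_4=\widetilde G_0(0)\simeq g^2/(4\tau)$. This gives $\nu=1/4$ and $\gamma=1$ until $\xi$ reaches the size of the system, which may be exponentially large in $1/g^2$. By (c), the sample-dependent critical point has Gaussian fluctuations of size $gN^{-1/2}$, to leading order in $g$.

The next two theorems show that the conditions on $b$ and on $d$ are sharp.

**Theorem 2.** *Let $d>8$, $g\to0$ and $g^2\ln N\to b\in(b_c,\infty)$. There are $c,C>0$ such that, with probability tending to one,*

$$\sigma_c\ge c,\qquad a\le N^{-c},\qquad \sup_{\sigma\ge\sigma_c}|m(\sigma)-\sqrt\sigma|\le C\sqrt g .$$

The glassy branch thus ends at a point where the limiting equation of state is still regular.

**Theorem 3.** *Let $\square_L=N^{-1}\sum_{k\ne0}\hat k^{-8}$. For every $d$ and $\theta_0>0$ there are $C,L_0$ such that, for all $g>0$, $L\ge L_0$ and $0<\theta\le\theta_0$,*

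$$\mathbb P(\varepsilon^2<\theta)\le C\sqrt{\frac{\theta}{g^2\,\square_L}} .$$

The square diagram $\square_L$ grows as $L^{8-d}$ for $d<8$ and as $\ln L$ for $d=8$. By (2), for $d<8$ the amplitude $a$ tends to zero in probability as soon as $L\gg g^{-2/(8-d)}$. For $d=8$ it cannot tend to one if $g^2\ln N\to b>0$. Hence the conclusion of Theorem 1 holds for some $b>0$ if and only if $d>8$.

Let us turn to the proofs, starting with a single sample. The structure is that of an Ambrosetti–Prodi fold, for which variational characterizations of the threshold are known [9]. We derive the form that we need.

For any solution of (1) and any $\eta>0$, summation by parts gives

$$\mathcal E(\eta)+\sum_x\eta\,(\sigma+\omega)=\sum_x\frac{(H\eta)^2}{4\eta}. \tag{5}$$

The functional $\mathcal E(\eta)+\sum\eta\omega$ diverges at the boundary of the simplex $\{\eta>0,\ \langle\eta\rangle=1\}$, so it has a minimizer $\psi$. Set $\phi_c=\Delta\psi/(2\psi)$ and $H_c=-\Delta+2\phi_c$, so that $H_c\psi=0$. The stationarity condition says that $\phi_c$ solves (1) at

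$$\sigma_c=\max_{\eta>0}\frac{-\sum\eta\omega-\mathcal E(\eta)}{\sum\eta}. \tag{6}$$

Taking $\eta=\psi$ in (5) shows that there is no solution for $\sigma<\sigma_c$, and that $\phi_c$ is the only one at $\sigma_c$. We also have the ground-state representation

$$\psi H_c(\psi f)=\mathcal Lf,\qquad \mathcal Lf(x)=\sum_{y\sim x}\psi(x)\psi(y)\,[f(x)-f(y)]. \tag{7}$$

Thus $H_c\ge0$ and its kernel is spanned by $\psi$. By (5) the minimizer is then unique, and therefore continuous in $\omega$.

For $\sigma=\sigma_c+t$ write $\phi=\phi_c+v$ and $v=\psi f$. Equation (1) becomes

$$\mathcal Lf+\psi^3f^2=t\psi. \tag{8}$$

The constants $\sqrt t/\max\psi$ and $\sqrt t/\min\psi$ are a subsolution and a supersolution. Hence there is a solution with

$$\sqrt t/\max\psi\le f\le\sqrt t/\min\psi. \tag{9}$$

This solution is maximal. Indeed, suppose that $f'$ is a solution with $\lambda=\max f'/f>1$. At the maximizing site $\mathcal L(\lambda f-f')\le0$, whereas (8) gives there the value $(\lambda-1)(t\psi+\lambda\psi^3f^2)>0$. By comparison, the maximal solution is also the limit of the gradient flow started from a large constant, which is the prescription of [1].

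As $t\downarrow0$, (8) and (9) force $f/\sqrt t$ to tend to a constant. The space average of (8) fixes it to be $a$. This proves (2), since $\langle\psi^3\rangle\ge\langle\psi^2\rangle^2$.

We use two standard analytic facts. The first is the discrete Hardy–Littlewood–Sobolev inequality. With $\Gamma(x)=(1+|x|)^{2-d}$,

$$\|\Gamma*f\|_{r_2}\le C\|f\|_{r_1},\qquad \frac1{r_2}=\frac1{r_1}-\frac2d,\qquad 1<r_1<\frac d2, \tag{10}$$

on $\mathbb Z^d$ and uniformly on the tori. For $d>8$ we set

$$p=\frac{2d}{d-4},\qquad q=\frac{2d}{d-8},\qquad p'=\frac{2d}{d+4}.$$

Convolution with $\Gamma$ then maps $\ell^2\to\ell^p\to\ell^q$, and $\Gamma\in\ell^{p'}$. This is where the dimension enters.

Hölder's inequality gives $\|\Delta\eta\|_{4/3}^2\le4\mathcal E(\eta)\|\eta\|_2$. For $d\ge8$, (10) gives $\|\eta\|_2\le C\|\Delta\eta\|_{4/3}$, and therefore $R_c>0$. The choice $\eta=e^{-\sum_j|x_j|}$ shows that $R_c<\infty$.

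The second fact is the Gaussian bound for conductances on $\mathbb Z^d$ lying between two positive constants [10]:

$$e^{-s\mathcal L}(x,y)\le C(1+s)^{-d/2}\exp\Big[-\frac{c|x-y|^2}{s+|x-y|}\Big].$$

Let $\mathcal G_A=\{\max|\ln\psi|\le A\}$. We integrate this bound against $e^{-cs/L^2}$, sum over periodic images and use (7). For $\omega\in\mathcal G_A$ and any potential $V\ge cL^{-2}$, the result is

$$0\le(H_c+V)^{-1}(x,y)\le C\,\Gamma(x-y). \tag{11}$$

The same bound holds for the inverse of the arithmetic mean of two such operators, possibly belonging to different samples. This follows from the Cauchy–Schwarz inequality in the Feynman–Kac formula.

The key step is to compare two samples. We do it directly, since the segment joining them may leave $\mathcal G_A$. Primes refer to the second sample, and we write $h=\omega'-\omega$ and $s=\|h\|_2$.

**Lemma 1.** *For $d>8$ and $\omega,\omega'\in\mathcal G_A$, with $C=C(d,A)$,*

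$$|\sigma_c'-\sigma_c|\le CN^{-1/2}s,\qquad \|\psi'-\psi\|_2\le CL^4s,\qquad \|\phi_c'-\phi_c\|_p+\|\psi'-\psi\|_q\le Cs .$$

From (6) we have

$$-\langle\psi h\rangle\le\sigma_c'-\sigma_c\le-\langle\psi'h\rangle, \tag{12}$$

which gives the first bound. The differences $w=\phi_c'-\phi_c$ and $\rho=\psi'-\psi$ satisfy

$$\tfrac12(H_c+H_c')\,w=h_1,\qquad H_c\rho=-2w\psi',$$

where $h_1=h+\sigma_c'-\sigma_c$ and $\|h_1\|_2\le Cs$. Pairing the second equation with $\psi$ gives $\sum\psi\psi'w=0$. We also have $\sum\rho=0$.

Both functions thus have zero mean for a weight that is bounded above and below. By (7) and the Poincaré inequality, $\sum FH_cF\ge cL^{-2}\|F\|_2^2$ for $F=w$ and $F=\rho$. Since $H_c'\ge0$, we obtain $\|w\|_2\le CL^2s$ and then $\|\rho\|_2\le CL^4s$.

Now add $L^{-2}w$ and $L^{-2}\rho$ to both sides of the respective equations. By (11),

$$|w|\le C\,\Gamma*(|h_1|+L^{-2}|w|),\qquad |\rho|\le C\,\Gamma*(|w|+L^{-2}|\rho|).$$

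The map $\ell^2\to\ell^p$ gives $\|w\|_p\le Cs$ and $\|L^{-2}\rho\|_p\le Cs$. The map $\ell^p\to\ell^q$ then gives $\|\rho\|_q\le Cs$, which proves the lemma.

To convert such estimates into probabilities we use Gaussian isoperimetry [11]. If $\mathbb P(T)\ge1/8$ and $r\ge2g$, the $\ell^2$ distance from $T$ obeys

$$\mathbb P(\mathrm{dist}(\omega,T)>r)\le e^{-(r-2g)^2/(2g^2)}. \tag{13}$$

The following consequence, in the spirit of [12], needs the slope at only one of the two samples.

**Lemma 2.** *Let $\mathbb P(S)\ge1/2$, and suppose that $|f(\omega')-f(\omega)|\le K(\omega)(s+s^2/g)$ for all $\omega,\omega'\in S$. Then $\mathrm{Var}_Sf\le Cg^2\,\mathbb E_SK^2$, with $C$ universal.*

It is enough to treat real $f$. Let $\mu$ be its median on $S$, and let $K_0^2=4\mathbb E_SK^2$. The two sets $S\cap\{\pm(f-\mu)\le0,\ K\le K_0\}$ have probability at least $1/8$. If $r$ is the larger of the distances from them, then $|f-\mu|\le K_0(r+r^2/g)$ on $S$. By (13), $\mathbb E(r+r^2/g)^2\le Cg^2$, and the lemma follows.

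Translation invariance and $\langle\psi\rangle=1$ imply $\mathbb E_{\mathcal G_A}\psi(x)=1$. Lemmas 1 and 2 therefore give

$$\mathbb P(\mathcal G_A)\ge\tfrac12\quad\Longrightarrow\quad\mathbb E_{\mathcal G_A}(\psi(x)-1)^2\le Cg^2. \tag{14}$$

This controls the typical sites. An exponentially large volume also contains defects where the field is of order one. They are the analogue of the optimal fluctuations that Müller and Silva studied in the random-field Ising model [13]. The next lemma shows that a defect of norm smaller than $R_c$ distorts the soft mode by a bounded factor.

**Lemma 3.** *Let $d>8$ and $R<R_c$. On $\mathbb Z^d$, suppose that $\phi\in\ell^p$, $\psi-1\in\ell^q$, $\psi>0$, and*

$$-\Delta\phi+\phi^2=h,\qquad \|h\|_2\le R,\qquad(-\Delta+2\phi)\psi=0 .$$

*Then $|\ln\psi|\le A_0$, where $A_0$ depends only on $d$ and $R$.*

In this proof $C$ depends only on $d$ and $R$. By (7), $H=-\Delta+2\phi$ is non-negative.

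We first show that $\|\phi\|_p\le C$. The maximum principle gives $\phi\le(-\Delta)^{-1}h$, so (10) controls the positive part. For the negative part let $y=(-\phi-\delta)_+$ with $\delta>0$, which has finite support. Let $\alpha=2(d-2)/(d-4)$, which lies in $(2,3)$. Multiply the equation by $-y^{\alpha-1}$ and sum. The elementary inequality

$$(y_1-y_2)(y_1^{\alpha-1}-y_2^{\alpha-1})\ge\frac{4(\alpha-1)}{\alpha^2}\,(y_1^{\alpha/2}-y_2^{\alpha/2})^2$$

gives

$$\tfrac89\|\nabla y^{\alpha/2}\|_2^2\le\sum|\phi|y^\alpha+\delta\sum|\phi|y^{\alpha-1}+R\,\|y\|_p^{\alpha-1}.$$

Since $H\ge0$, the first term on the right is at most $\frac12\|\nabla y^{\alpha/2}\|_2^2$. The second vanishes as $\delta\to0$ by dominated convergence, because $\alpha+1>p$. The Sobolev inequality $\|y\|_p^\alpha\le C\|\nabla y^{\alpha/2}\|_2^2$ then yields $\|\phi\|_p\le C$.

The lower bound on $\psi$ follows at once. We have $-\Delta\ln\psi\ge-\Delta\psi/\psi=-2\phi$. The maximum principle gives $\ln\psi\ge-2(-\Delta)^{-1}\phi\ge-C$, since $\Gamma\in\ell^{p'}$.

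For the upper bound let $\eta=(H+\lambda)^{-1}\delta_0>0$, where $\delta_0$ is the unit mass at the origin and $\lambda>0$. The operator $-\psi^{-1}H\psi$ generates a jump process with bounded rates, so

$$\lambda\sum\psi\eta=\psi(0). \tag{15}$$

In particular $\eta$ is summable, and (5) applies with $h$ in place of $\sigma+\omega$. By the definition of $R_c$,

$$(R_c-R)\|\eta\|_2\le\sum\frac{(\delta_0-\lambda\eta)^2}{4\eta}\le\frac1{4\eta(0)}+\frac{\lambda^2}4\sum\eta .$$

The last term vanishes as $\lambda\to0$, and $\eta(0)\ge1/(2d+2\phi(0)+\lambda)$. Hence $\|\eta\|_\infty\le\|\eta\|_2\le C$ for small $\lambda$.

Next, $\eta\le C\,\Gamma*(\delta_0+|\phi|\eta)$. By (10), Hölder's inequality and interpolation between $\ell^{p'}$ and $\ell^\infty$,

$$\|\eta\|_{p'}\le C+C\|\phi\|_p\|\eta\|_{d/6}\le C+C\|\eta\|_{p'}^{12/(d+4)} .$$

The exponent is smaller than one, so $\|\eta\|_{p'}\le C$. Summing the equation for $\eta$ gives $\lambda\sum\eta=1-2\sum\phi\eta\le C$. Finally, $\psi\le2$ outside a finite set, whose contribution to (15) vanishes as $\lambda\to0$. Thus $\psi(0)\le C$. The origin is arbitrary, so the lemma is proved.

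We can now prove Theorem 1(a) by a continuity argument, of the kind used with the lace expansion [14]. Choose $R$ with $\sqrt{2b}<R<R_c$, and set $A=A_0+2$ and $\mathcal G=\mathcal G_A$. Define

$$T_r=\{\omega\in\mathcal G:\ |\omega(x)|+|\psi(x)-1|\le1/r\ \text{ for }|x|\le r\}.$$

We claim that there is an $r$ such that, for all $L\ge2r+3$,

$$\omega\in T_r,\quad\omega'\in\mathcal G,\quad\|\omega'-\omega\|_2\le R\quad\Longrightarrow\quad|\ln\psi'(0)|\le A-1. \tag{16}$$

Otherwise take a sequence of counterexamples with $r\to\infty$. Along it $\omega\to0$, $\psi\to1$ and $\phi_c=\Delta\psi/(2\psi)\to0$ pointwise. Hence $\sigma_c\to0$ by (1), and $\sigma_c'\to0$ by Lemma 1. A subsequence of $(\omega',\phi_c',\psi')$ converges pointwise on $\mathbb Z^d$. By Lemma 1 and Fatou's lemma, the limit satisfies the hypotheses of Lemma 3. But it has $|\ln\psi(0)|\ge A_0+1$, a contradiction.

Suppose now that $\mathbb P(\mathcal G)\ge1/2$. By (14) and Chebyshev's inequality, $\mathbb P(T_r)\ge1/4$ for small $g$. Combining (13), (16) and a union bound over the sites,

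$$\mathbb P(\mathcal G\setminus\mathcal G_{A-1})\le N e^{-(R-2g)^2/(2g^2)}\le\tfrac14$$

for small $g$, because $N\le e^{b/g^2}$ and $R^2>2b$. Thus $\mathbb P(\mathcal G_{A-1})\ge1/4$.

A segment from $\mathcal G_{A-1}$ to the complement of $\mathcal G$ contains a point where $\max|\ln\psi|=A$. By Lemma 1 its length is at least a constant $c>0$. Another application of (13) gives $\mathbb P(\mathcal G)\ge1-e^{-c/g^2}\ge3/4$, with a smaller $c$.

So $\mathbb P(\mathcal G)$ never lies in $[1/2,3/4)$ in the allowed range of $g$. At fixed $L$ it is continuous in $g$ and tends to one as $g\to0$. It is therefore at least $3/4$, and hence at least $1-e^{-c/g^2}$, throughout. Together with (14) this proves (a).

Part (b) is deterministic. On $\mathcal G$, (9) gives $c\sqrt t\le v\le C\sqrt t$, and $H=H_c+2v$ is invertible. Write

$$v=\sqrt t\,\psi(1+y),\qquad \partial_t\phi=H^{-1}1=\frac{\psi(1+y')}{2\sqrt t}.$$

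Then

$$t^{-1/2}\mathcal Ly+\psi^3(2+y)y=\psi-\psi^3,\qquad(\mathcal L+2v\psi^2)y'=2\sqrt t\,\psi-2v\psi^2 .$$

Multiply these equations by $y$ and $y'$ respectively. Using $\mathcal L\ge0$ and $1+y>0$, we get first $\|y\|\le C\varepsilon$ and then $\|y'\|\le C\varepsilon$. Hence $y_1=v/\sqrt t-1$ and $y_2=2\sqrt t\,\partial_t\phi-1$ obey

$$\|y_1\|+\|y_2\|\le C\varepsilon. \tag{17}$$

The average of (8) is $\langle\psi v^2\rangle=t$. This identity and its derivative in $t$ read

$$\langle\psi(1+y_1)^2\rangle=1,\qquad\langle\psi(1+y_1)(1+y_2)\rangle=1 .$$

Since $\langle\psi\rangle=1$, they give $\langle y_1\rangle=O(\varepsilon^2)$ and $\langle y_2\rangle=O(\varepsilon^2)$, which is (b).

For (c) take $f=\sigma_c+\langle\omega\rangle$. By (12) and Lemma 1,

$$|f'-f|\le N^{-1/2}s\,\max(\varepsilon,\varepsilon'),\qquad\varepsilon'\le\varepsilon+CL^{4-d/2}s\le\varepsilon+Cs .$$

Lemma 2 applies with $K=CN^{-1/2}(\varepsilon+g)$ and gives $\mathrm{Var}_{\mathcal G}f\le Cg^4/N$. Adding a constant to $\omega$ does not change $\psi$. Hence $\langle\omega\rangle$ is independent of $\mathcal G$, and $\mathbb E_{\mathcal G}f=\sigma_0$. This proves (c).

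We come to the propagators. By (c), a subset of $\mathcal G$ of probability at least $1/4$ has $|\sigma_c-\sigma_0|\le CgN^{-1/2}$. Since $N^{-1/2}\le L^{-4}$, Lemma 1 and (13) give the stated bound on $\mathbb P(S)$.

On $S$ the distance $t=\sigma-\sigma_c$ lies in $[\tau/2,3\tau/2]$, and $\mathbb E_S(t/\tau-1)^2\le Cg^2$. By (9) and (17), the functions $\psi$ and $v/\sqrt\tau$ are bounded above and below, and

$$\mathbb E_S\big(\|\psi-1\|^2+\|v/\sqrt\tau-1\|^2\big)\le Cg^2. \tag{18}$$

In particular $v\ge cL^{-2}$. For two samples in $S$ at the same $\sigma$, the bound (11) therefore applies to $H$, $H'$ and $M=(H+H')/2$. The difference of the maximal solutions is $w=M^{-1}h$, so $\|w\|_p\le Cs$.

Let $e(x)=e^{ikx}$, $z=H^{-1}e$ and $G=\widetilde G_1(k)$. By translation invariance $\mathbb E_Sz=Ge$, and $\mathbb E_S|z(x)|^2$ does not depend on $x$. The resolvent identity $z'-z=-2H'^{-1}(wz)$ and Hölder's inequality give $|z'(x)-z(x)|\le K_xs$, where

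$$K_x^2=C\Big(\sum_y\Gamma(x-y)^{p'}|z(y)|^{p'}\Big)^{2/p'}\le C\sum_y\Gamma(x-y)^{p'}|z(y)|^2 .$$

The last step is Jensen's inequality, with $p'<2$ and $\Gamma\in\ell^{p'}$. Lemma 2 now yields

$$\mathrm{Var}_Sz(x)\le Cg^2\,\mathbb E_S|z(x)|^2=Cg^2\,[G^2+\mathrm{Var}_Sz(x)].$$

For small $g$ we conclude that

$$\mathbb E_S\|z-Ge\|^2\le Cg^2G^2. \tag{19}$$

We determine $G$ from two Cauchy–Schwarz inequalities, taken jointly over space and disorder. Let $J_j$ be the conductances of (7) in direction $j$, and let $\Lambda=\hat k^2+2\sqrt\tau$.

For the lower bound take $F=\psi e$, so that $\langle\bar Fe\rangle=1$. By (7) and (18),

$$\frac1G\le\mathbb E_S\langle\bar FHF\rangle=\sum_j|e^{ik_j}-1|^2\,\mathbb E_S\langle J_j\rangle+2\,\mathbb E_S\langle v\psi^2\rangle=[1+O(g)]\Lambda .$$

For the upper bound take $\zeta=z/\psi$. By (18) and (19), $\mathbb E_S\langle\bar e\zeta\rangle=G[1+O(g)]$. Therefore

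$$
\begin{aligned}
G&=\mathbb E_S\Big\langle\sum_jJ_j|\nabla_j\zeta|^2+2v|z|^2\Big\rangle\\
&\ge\sum_j\frac{|e^{ik_j}-1|^2\,|\mathbb E_S\langle\bar e\zeta\rangle|^2}{\mathbb E_S\langle1/J_j\rangle}+\frac{2G^2}{\mathbb E_S\langle1/v\rangle}=[1+O(g)]\Lambda G^2 .
\end{aligned}
$$

The two bounds give the single pole in (4).

For the double pole consider $f=\tilde\phi(k)-G\,\tilde\omega(k)$. Since $M$ is real and symmetric,

$$|f'-f|\le\|M^{-1}e-Ge\|\,s .$$

Moreover $M^{-1}e=z-M^{-1}(wz)$. Apply (10) with $1/r_1=1/2+1/p$, for which $r_2<2$. This gives $\|M^{-1}(wz)\|\le Cs\|z\|$.

Lemma 2 thus applies with $K=\|z-Ge\|+Cg\|z\|$, and (19) gives $\mathrm{Var}_Sf\le Cg^4G^2$. The complement of $S$ has exponentially small probability, so $\mathrm{Var}_S\,\tilde\omega(k)=g^2[1+O(g)]$. Hence $\widetilde G_0(k)=g^2G^2[1+O(g)]$, and Theorem 1 is proved.

Let us now see what happens in larger volumes, and prove Theorem 2. Since $b>b_c$, there is a positive $\eta$ on $\mathbb Z^d$ with $\sum\eta=1$ and

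$$\sqrt{2b}\,\|\eta\|_2-\mathcal E(\eta)=2c_0>0 .$$

By the Cauchy–Schwarz inequality, periodizing $\eta$ does not increase $\mathcal E$. We use all its translates in (6).

Split $\eta=\eta_0+\eta_1$, where $\eta_0$ has finite support and $\|\eta_1\|_1$ is small. A finite fraction of the $N$ translates of $\eta_0$ have disjoint supports. The corresponding variables $-\sum\eta_0\omega$ are independent Gaussians, and their maximum tends in probability to $\sqrt{2b}\,\|\eta_0\|_2$. The remainder is at most $\|\eta_1\|_1\max|\omega|$, and $\max|\omega|\to\sqrt{2b}$. Hence $\sigma_c\ge c_0$ with probability tending to one.

By (6) we then have $-\langle\psi\omega\rangle\ge c_0$. Let $B=\{x:\omega(x)\le-c_0/2\}$. It follows that $\langle\psi1_B\rangle\ge c_0/(2\max|\omega|)$. By Markov's inequality, $|B|/N\le N^{-c}$ with probability tending to one. A finite part of the soft mode thus sits on a vanishing fraction of the sites. Hölder's inequality, $\langle\psi1_B\rangle^3\le\langle\psi^3\rangle(|B|/N)^2$, gives the bound on $a$.

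Finally put $y=\sqrt\sigma-\phi$, so that

$$-\Delta y+2\sqrt\sigma\,y-y^2=-\omega,\qquad Hy=-y^2-\omega .$$

Since $H\ge0$, we have $\langle y^3\rangle\le\langle|y\omega|\rangle$. Multiplying the first equation by the negative part $y_-$ gives $\langle y_-^3\rangle\le\langle|y\omega|\rangle$. Hence $\langle|y|^3\rangle\le3\langle|y\omega|\rangle$, and by Hölder's inequality $\langle|y|\rangle\le\sqrt3\,\langle|\omega|^{3/2}\rangle^{1/3}$. The right side is $O(\sqrt g)$ with probability tending to one, which completes the proof of Theorem 2.

It remains to prove Theorem 3. The idea is that a slow modulation of the soft mode costs only $k^4$, so the mode responds strongly to long-wavelength fields. We turn this response into a fluctuation, as in the arguments of Schwartz and Soffer and of Aizenman and Wehr [15].

Define the convex Lipschitz function

$$F(\omega)=\max\Big\{-\sum\eta\omega-\mathcal E(\eta):\ \eta>0,\ \langle\eta\rangle=1,\ \|\eta-1\|^2\le\theta\Big\}.$$

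Almost everywhere its gradient is $-\eta_*$, where $\eta_*$ is the maximizer. On the event $\{\varepsilon^2<\theta\}$ we have $F=N\sigma_c$. Fix a sample in this event, and write $[f]=\langle\psi f\rangle$.

Let $u=\cos kx$ or $u=\sin kx$, with $0<\max_j|k_j|\le k_0$. The phase $kx$ is equidistributed on a subgroup of the circle with at least $2\pi/k_0$ elements. The fraction of sites where $|u-[u]|\le\delta$ is therefore at most $C(\sqrt\delta+k_0)$.

Since $\langle\psi^2\rangle\le1+\theta_0$, these sites carry at most half of the weight of $\psi$, once $\delta$ and $k_0$ are small in terms of $\theta_0$. Consequently $[u^2]-[u]^2\ge\kappa$, where $\kappa=\delta^2/2$.

For a length $\ell$, let $\chi$ minimize $\langle\psi^2(\chi-u)^2\rangle+\ell^2\langle\chi\mathcal L\chi\rangle$. Then

$$\mathcal L\chi=\psi^2(u-\chi)/\ell^2,$$

and $|\chi|\le1$ by the maximum principle. Comparison with the choice $\chi=u$ gives

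$$[\,|\chi-u|\,]^2\le\langle\psi^2(\chi-u)^2\rangle\le\ell^2\langle u\mathcal Lu\rangle\le(1+\theta_0)\ell^2\hat k^2 .$$

Choose $\ell^2\hat k^2$ equal to a small enough constant. Then $\kappa_1=[\chi u]-[\chi][u]\ge\kappa/2$.

For small $r$, the trial function

$$\eta=\psi\,\big\{1-\tfrac12r\kappa_1\ell^4(\chi-[\chi])\big\}$$

is admissible in $F$. By (7), $H_c\eta=-\frac12r\kappa_1\ell^2\psi(u-\chi)$. Using (5) and $|u-\chi|\le2$, we find

$$F(\omega+ru)\ge F(\omega)-rN[u]+\tfrac14r^2N\kappa_1^2\ell^4+O(r^3).$$

Along the unit vector $n=\sqrt{2/N}\,u$, the second difference quotient of $F$ thus has lower limit at least $c\hat k^{-4}$ on $\{\varepsilon^2<\theta\}$. Elsewhere it is non-negative, by convexity.

Let $P=\mathbb P(\varepsilon^2<\theta)$ and $X_n=\sum n\,(\eta_*-1)$. Fatou's lemma and a Gaussian integration by parts give

$$cP\hat k^{-4}\le\frac{d^2}{dr^2}\mathbb EF(\omega+rn)\Big|_{r=0}=-\frac1{g^2}\,\mathbb E\Big[X_n\sum n\omega\Big]\le\frac{(\mathbb EX_n^2)^{1/2}}g .$$

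Taking one $k$ from each pair $\pm k$, the vectors $n$ are orthonormal. Bessel's inequality gives $\sum_nX_n^2\le N\theta$, so

$$\theta\ge c\,g^2P^2\,N^{-1}\sum_{0<\max|k_j|\le k_0}\hat k^{-8}.$$

For large $L$ the restricted average is at least $c\,\square_L$, since it is bounded below and the omitted part is bounded above. This proves Theorem 3.

In conclusion, eight is the upper critical dimension of the maximal solution, in a sense that does not refer to any expansion. Above it, the exponents and the double pole proposed in [1] hold with uniform error bounds up to $\ln N\simeq b_c/g^2$. At that scale the rare regions emphasized in [7] localize the soft mode. Below eight dimensions the mean-field amplitude is already lost at sizes that are a power of $1/g$. Droplets therefore intervene in every dimension, and yet the behaviour changes sharply at $d=8$, in qualitative agreement with the simulations of [8]. We have not treated the borderline value $b=b_c$, nor determined the scaling functions that replace the mean-field ones for $d\le8$.

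---

[1] S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, *Properties of the perturbative expansion around the mode-coupling dynamical transition in glasses*, arXiv preprint (2010).

[2] S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011); arXiv:1105.5230.

[3] G. Biroli and J.-P. Bouchaud, J. Phys.: Condens. Matter **19**, 205101 (2007).

[4] S. Franz, H. Jacquin, G. Parisi, P. Urbani and F. Zamponi, Proc. Natl. Acad. Sci. USA **109**, 18725 (2012).

[5] *Microscopic theory of a fluctuation-induced dynamical crossover in supercooled liquids*, arXiv:2512.13082.

[6] T. Rizzo, Europhys. Lett. **106**, 56003 (2014); Phys. Rev. B **94**, 014202 (2016).

[7] S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).

[8] L. Berthier, P. Charbonneau and J. Kundu, *Finite-dimensional vestige of spinodal criticality above the dynamical glass transition*, arXiv:1912.11510.

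[9] A. Ambrosetti and G. Prodi, Ann. Mat. Pura Appl. **93**, 231 (1972); Y. Sh. Il'yasov, *On the minimax bifurcation formula*, arXiv:2605.17331.

[10] D. W. Stroock and W. Zheng, Ann. Inst. H. Poincaré Probab. Statist. **33**, 619 (1997); T. Delmotte, Rev. Mat. Iberoamericana **15**, 181 (1999).

[11] C. Borell, Invent. Math. **30**, 207 (1975); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[12] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995).

[13] M. Müller and A. Silva, Phys. Rev. Lett. **96**, 117202 (2006).

[14] G. Slade, Commun. Math. Phys. **110**, 661 (1987); for the square diagram of lattice animals, T. Hara and G. Slade, J. Stat. Phys. **59**, 1469 (1990).

[15] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
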